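\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\wce}{wce}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The spherical ensemble and quasi-Monte-Carlo designs: exact tails]{The spherical ensemble and quasi-Monte-Carlo designs: thresholds and exact tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman showed that the $N$ points of the spherical ensemble form, with overwhelming probability, a quasi-Monte-Carlo design up to a power of $\log N$, for every smoothness parameter $s\in]1,2]$. We give the sharp form of this theorem. For $s<2$ the logarithm can be removed, and the failure probability is exponentially small in $N^{2-s}$, with an explicit rate. For $s=2$ it cannot be removed. We locate the threshold constant and find exact asymptotics for the failure probability above it and for the logarithm of the success probability below it. For every $s>1$ we obtain the limit law of the worst-case error and its upper deviation rate at all scales. The main tool is a Moser--Trudinger inequality for plurisubharmonic perturbations of the ensemble.
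\end{abstract}
\maketitle

\section{Introduction}

How reliable is an integration rule whose nodes are drawn from a repulsive point process? The nodes are usually drawn only once, so the relevant quantity is the probability that the error exceeds a given tolerance. In this paper we compute its asymptotics for the spherical ensemble.

\subsection{Background}

Let $X$ be the unit sphere in $\R^3$, with area form $dV$, uniform probability measure $\sigma=dV/4\pi$ and non-negative Laplacian $\Delta$. For $s>1$ the \emph{worst-case error} of $\bx_N=(x_1,\dots,x_N)\in X^N$ is
\[
\wce(\bx_N;s):=\sup\Big\{\Big|\frac1N\sum_{i=1}^Nf(x_i)-\int f\,d\sigma\Big|:\ \int f\Delta^sf\,dV\le1\Big\}.
\]
It is always at least $c(s)N^{-s/2}$ \cite{bcc}, and sequences attaining this order are called \emph{quasi-Monte-Carlo (QMC) designs} \cite{bssw}.

The \emph{spherical ensemble} is the probability measure $\P=\P_N$ on $X^N$, $N\geq2$, with density proportional to $\prod_{i<j}|x_i-x_j|^2$. Berman \cite[Thm 1.1]{b} proved that for $s\in]1,2]$ and $1\le R(\log N)^{1/2}\le N$
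\begin{equation}\label{eq:berman}
\P\Big(\wce(\bx_N;s)>R^{s/2}\frac{(\log N)^{s/4}}{N^{s/2}}\Big)\le N^{C-R^2/C(s)},
\end{equation}
and he expected the power of the logarithm to be optimal when $s=2$.

\subsection{Main results}

We denote Euler's constant by $\gamma$, and $\sim$ means that the ratio tends to $1$ as $N\to\infty$.

\begin{thm}\label{thm:main}
Fix $R>0$ and put $r:=4\pi R^2$.

{\rm(i)} If $r>1$, then
\[
\P\Big(\wce(\bx_N;2)>R\frac{(\log N)^{1/2}}N\Big)\sim\sqrt{\frac{27}\pi}\,e^{-1-\gamma}\,\frac{\sqrt{(r-1)\log N}}{N^{r-1}}.
\]

{\rm(ii)} If $r<1$, then
\[
\log\P\Big(\wce(\bx_N;2)\le R\frac{(\log N)^{1/2}}N\Big)\sim-\frac{e^{1-\gamma}}2N^{1-r}.
\]

{\rm(iii)} If $s\in]1,2[$, then $N^{s/2}\wce(\bx_N;s)$ converges in probability to $R_s:=\big(\frac{\Gamma(2-s)}{4\pi(s-1)}\big)^{1/2}$, and for $R>R_s$
\[
\log\P\big(\wce(\bx_N;s)>RN^{-s/2}\big)\sim-2^s\pi(R^2-R_s^2)N^{2-s}.
\]
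\end{thm}

By the Borel--Cantelli lemma, a sequence of samples is thus almost surely a QMC design for every $s<2$, while $N(\log N)^{-1/2}\wce(\bx_N;2)\to(4\pi)^{-1/2}$ almost surely.

Parts (i) and (iii) come from a result which covers all $s>1$. Let $e_1,e_2,\dots$ be a real $L^2(\sigma)$-orthonormal basis of mean zero eigenfunctions of $\Delta$, with eigenvalues $2=\lambda_1\le\lambda_2\le\cdots$, and write $\|\mu\|_{-s}^2:=\sum_k\lambda_k^{-s}\mu(e_k)^2$ for a signed measure $\mu$. Set
\[
Y:=\sum_i\delta_{x_i}-N\sigma,\qquad Y_k:=Y(e_k),\qquad W:=\|Y\|_{-s}^2=4\pi N^2\wce(\bx_N;s)^2,
\]
and $m_N:=\E W$, $V_N:=\Var W$, $\theta_*:=2^{s-2}$.

\begin{thm}\label{thm:tail}
Let $s>1$ and $p_N(t):=\P(W\ge m_N+t)$.

{\rm(a)} There is $c(s)>0$ such that $p_N(t)\le\exp(-c(s)\min\{t^2/V_N,t\})$ for all $N\ge2$ and $t\ge0$.

{\rm(b)} If $t=t_N$ satisfies $t/\sqrt{V_N}\to\infty$ and $t=o(N^2)$, then
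\[
-\log p_N(t)\sim\begin{cases}t^2/(2V_N),&t\le\theta_*V_N,\\ \theta_*t-\theta_*^2V_N/2,&t\ge\theta_*V_N.\end{cases}
\]

{\rm(c)} If $t\sim\tau N^2$, where $0<\tau<\sum_k\lambda_k^{-s}=N^{-2}\max W$, then
\[
-\log p_N(t)\sim N^2\inf\big\{\tfrac12\|\mu\|_{-1}^2:\ \mu\text{ a probability measure},\ \|\mu\|_{-s}^2\ge\tau\big\}.
\]
The infimum equals $\theta_*\tau$ when $\tau\le2^{-s}/3$.

{\rm(d)} If $s>3/2$, $t\to\infty$ and $t=o(N^{2/3})$, then $p_N(t)\sim C_s\sqrt t\,e^{-\theta_*t}$, where
\[
C_s:=2\sqrt{\theta_*/\pi}\;e^{-3/2}\prod_{k\ge4}\big((1-\mu_k)e^{\mu_k}\big)^{-1/2},\qquad\mu_k:=(2/\lambda_k)^{s-1}.
\]
\end{thm}

This in turn rests on the asymptotics of the moment generating function. Throughout, $\xi_1,\xi_2,\dots$ are independent standard normal variables.

\begin{thm}\label{thm:mgf}
Let $0<\theta<\theta_*$. If $s>3/2$, then $W-m_N$ converges in law to $\sum_k\lambda_k^{1-s}(\xi_k^2-1)$, and $V_N$ and $\E e^{\theta(W-m_N)}$ converge to the corresponding moments of the limit. If $1<s\le3/2$, then $(W-m_N)/\sqrt{V_N}$ converges in law to $\xi_1$ and
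\[
\log\E e^{\theta(W-m_N)}\sim\theta^2V_N/2.
\]
Here $V_N\sim2\log N$ for $s=3/2$ and $V_N\sim\Lambda_sN^{3-2s}$ for $s<3/2$, where
\[
\Lambda_s:=2\int_0^\infty\frac{(1-e^{-a})^2}{a^{2s}}\,da-4\sum_{j\ge1}\Big(\frac{\Gamma(2j+1-s)}{(2j)!}\Big)^2>0.
\]
\end{thm}

\subsection{Outlook}

We do not determine the prefactor of $p_N(t)$ for $s\le3/2$, nor the lower tail for $s\ne2$, and the constant $c(s)$ is not made explicit. The exact constants refer to the Sobolev norm above, which is the one used in \cite{b}.

\subsection{Outline of the proofs}

For $s\le2$ the mean $m_N$ diverges, and comparison with the Gaussian free field, as in \cite{b}, cannot detect the fluctuations around it. We study instead the tilted measure $e^{\theta W}\P$. The key observation is that the singular part of $-W$ is almost plurisubharmonic on $X^N$. As a result, the Moser--Trudinger inequality of \cite{b12} survives the tilt. This a priori bound makes it possible to compute the tilted mean of $W$ from four cumulants of a random linear statistic. At $\theta=\theta_*$ the first eigenspace of $\Delta$ takes over, and we separate it from the others by M\"obius transformations. The lower tail requires different arguments, given in Section \ref{sec:lower}.

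\subsection{Comparison with previous results}

The non-asymptotic Theorem \ref{thm:tail}(a) implies \eqref{eq:berman}. The order of $m_N$ was found by Hirao \cite{hi} for $s<2$, using \cite{az}, and was studied for $s>2$ by de la Torre and Marzo \cite{tm}. The value of $m_N$ at $s=2$ is equivalent to a variance formula of Chafa\"i, Garc\'ia-Zelada and Xu \cite{cgx}. The central limit theorem for a fixed linear statistic is due to Rider and Vir\'ag \cite{rv}. For $s>2$ the moment generating function of $W$ is bounded in \cite{b}, where its convergence is also announced. Theorem \ref{thm:tail}(c) is a direct consequence of the known large deviation principle \cite{b14,ha}, and is included to complete the range of $t$. For the zeros of random polynomials, a central limit theorem for the logarithmic energy was proved in \cite{my}. Setting $s=1$ in our variance formula gives $\Lambda_1/4=\log2-\pi^2/24$, which is Jancovici's specific heat of the plasma \cite{ja}.

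As for the methods, Proposition \ref{prop:mt} adapts Berman's proof of its unperturbed case \cite{b12,b19}, and the Gaussian linearization of $e^{\theta W}$ is used in \cite{b}. Complex-analytic positivity in the $N$ variables also underlies Chafa\"i's Poincar\'e inequality for the Ginibre gas \cite{ch}. Moving the particles along a vector field is a standard device for Coulomb gases; see \cite{ls}.

\section{Spectral and determinantal preparations}

The letters $c,C$ and the symbols $\lesssim$, $O(\cdot)$ stand for positive constants independent of $N$. We put $D(f):=\int|\nabla f|^2d\sigma$ and $\hat f_k:=\int fe_k\,d\sigma$, and identify $f$ with the measure $f\sigma$.

\subsection{Spectral theory on the two-sphere}

The eigenvalue $\lambda=l(l+1)$ has multiplicity $2l+1$, so $\#\{k:\lambda_k\le a\}=a+O(\sqrt a)$. With $P_l$ the Legendre polynomial, the addition formula gives
\begin{equation}\label{eq:add}
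\sum_{\lambda_k=\lambda}(e_k(x)-e_k(y))^2=2(2l+1)(1-P_l(x\cdot y))\lesssim l\min\{1,\lambda|x-y|^2\}.
\end{equation}
The kernel of $\Delta^{-1}$ is $G(x,y)=-\log(|x-y|^2/4)-1$.

The spherical ensemble is determinantal \cite{hkpv}. Its kernel is that of a rank $N$ orthogonal projection $\Pi$ of $L^2(\sigma)$, given in stereographic coordinates by
\[
\Pi(z,w)=\frac{N(1+z\bar w)^{N-1}}{\big((1+|z|^2)(1+|w|^2)\big)^{(N-1)/2}},\qquad|\Pi(x,y)|^2=N^2\Big(1-\frac{|x-y|^2}4\Big)^{N-1}.
\]
We write $\langle f,f'\rangle_*:=\Cov(Y(f),Y(f'))$. By the Funk--Hecke formula,
\[
\|f\|_*^2=\frac12\iint(f(x)-f(y))^2|\Pi(x,y)|^2=\sum_kS_k\hat f_k^2,\qquad S_k=N\Big(1-\prod_{j=1}^l\frac{N-j}{N+j}\Big),
\]
where $\lambda_k=l(l+1)$. The product lies between $1-\lambda_k/N$ and $e^{-\lambda_k/N}$ and is non-negative. Hence
\begin{equation}\label{eq:S}
\tfrac12\min\{\lambda_k,N\}\le S_k\le\min\{\lambda_k,N\}.
\end{equation}
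Moreover, $S_k\sim N(1-e^{-\lambda_k/N})$ uniformly for $\lambda_k\le CN$. Since $m_N=\sum\lambda_k^{-s}S_k$, it follows that $m_N$ is bounded for $s>2$ and that
\begin{equation}\label{eq:mean}
m_N\sim\frac{\Gamma(2-s)}{s-1}N^{2-s}\quad(s<2).
\end{equation}
The kernel of $\Delta^{-2}$ is $\sum_{j\ge1}j^{-2}u^j$ plus a constant, where $u=(1+x\cdot y)/2$, as one checks by applying $\Delta=-\partial_uu(1-u)\partial_u$. As $u$ is uniformly distributed on $[0,1]$,
\begin{equation}\label{eq:mean2}
m_N=\sum_{j\ge1}\frac{N^2}{j^2}\int_0^1(1-u^j)u^{N-1}du=\sum_{j=1}^N\frac1j\quad(s=2).
\end{equation}

\subsection{Slowly varying weights}

Let $\kappa_j(f_1,\dots,f_j)$ be the joint cumulant of $Y(f_1),\dots,Y(f_j)$, and $\kappa_j(f):=\kappa_j(f,\dots,f)$. A subscript $g$ on $\E$, $\Var$ or $\Cov$ refers to $\P_g:=e^{Y(g)}\P/\E e^{Y(g)}$. For continuous $g$ set
\[
[g]:=\sup_{x,y}\frac{|g(x)-g(y)|}{1+\sqrt N|x-y|}.
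\]
Then $\|g\|_*\lesssim\sqrt N[g]$, and $[g]\lesssim N^{-\alpha/2}\|g\|_{C^{0,\alpha}}$ for $0<\alpha\le1$.

\begin{lem}\label{lem:cum}
For each $j$ and all real continuous functions,
\begin{equation}\label{eq:cum}
|\kappa_{j+2}(f,f',g_1,\dots,g_j)|\lesssim\|f\|_*\|f'\|_*[g_1]\cdots[g_j].
\end{equation}
There is $c_0>0$ such that, if $\delta:=[g]\le c_0$, then
\begin{gather}
\Var_gY(f)=(1+O(\delta))\|f\|_*^2,\qquad\E_gY(f)=\langle f,g\rangle_*+O(\sqrt N\delta^2\|f\|_*),\label{eq:resp}\\
\E_gY(g)=\kappa_2(g)+\tfrac12\kappa_3(g)+\tfrac16\kappa_4(g)+O(N\delta^5).\label{eq:taylor}
\end{gather}
\end{lem}

\begin{proof}
We show that for \emph{complex} $g$ with $[g]\le2c_0$ one has $\E e^{Y(g)}\ne0$ and
\[
|\Cov_g(Y(f),Y(f'))|\lesssim\|f\|_*\|f'\|_*.
\]
The covariance is holomorphic in $g$, so the lemma then follows from Cauchy's estimates and $\E_gY(f)=\int_0^1\Cov_{tg}(Y(f),Y(g))\,dt$.

We argue in the manner of Kerzman and Stein. Let $\mathcal H$ be the range of $\Pi$, so that $\E e^{\sum g(x_i)}=\det(\Pi e^g|_{\mathcal H})$, and let $\Pi':=e^g\Pi e^{-g}$. Schur's test and the Gaussian decay of $\Pi$ give $\|\Pi'-\Pi\|\lesssim[g]$ when $[g]\le 1$. For small $c_0$ the operator $T:=1+(\Pi'-\Pi)\Pi$ and its inverse thus have norm at most $2$. Now $T$ fixes $\mathcal H^\perp$ and maps $\mathcal H$ onto $e^g\mathcal H$. Hence the determinant does not vanish, and the projection $\Pi_g=e^g(\Pi e^g|_{\mathcal H})^{-1}\Pi$ onto $e^g\mathcal H$ along $\mathcal H^\perp$ equals $T\Pi T^{-1}$. Differentiating the logarithm of the determinant twice,
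\[
\Cov_g(Y(f),Y(f'))=-\tfrac12\Tr\big([f,\Pi_g][f',\Pi_g]\big).
\]
By Leibniz' rule, $\|[f,\Pi_g]\|_{HS}\lesssim\|[f,\Pi]\|_{HS}+\|[f,\Pi']\|_{HS}$. The kernels of $\Pi$ and $\Pi'$ are bounded in modulus by a constant times that of the ensemble with $\lceil N/2\rceil$ points. By \eqref{eq:S}, both norms are therefore $O(\|f\|_*)$.
\end{proof}

\subsection{The variance}

Consider more generally $W_K:=\sum K_kY_k^2$, where $0\le K_k\le\lambda_k^{-s}$ and $K_k$ depends only on $\lambda_k$. Attach to it the Gaussian field $g_0:=\sum K_k^{1/2}\xi_ke_k$. By \eqref{eq:add} and Kolmogorov's continuity criterion,
\begin{equation}\label{eq:kolm}
(\E[g_0]^p)^{1/p}\lesssim N^{-\alpha/2}\qquad\text{for all }p<\infty,\ \alpha<\min\{s-1,1\}.
\end{equation}
Expressing fourth moments by cumulants gives
\begin{equation}\label{eq:var}
\Var W_K=2\sum_kK_k^2S_k^2+\tfrac13\E\kappa_4(g_0).
\end{equation}
If $s>3/2$, the last term tends to zero uniformly in $K$, by \eqref{eq:cum} and \eqref{eq:kolm}.

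\begin{lem}\label{lem:var}
The variance $V_N$ has the asymptotics stated in Theorem \ref{thm:mgf}.
\end{lem}

\begin{proof}
The case $s>3/2$ is now clear. For $s\le3/2$ the asymptotics of $S_k$ take care of the sum in \eqref{eq:var}, and it remains to show that
\begin{equation}\label{eq:k4}
\tfrac13N^{2s-3}\E\kappa_4(g_0)\to-4\sum_{j\ge1}\big(\Gamma(2j+1-s)/(2j)!\big)^2.
\end{equation}
Expanding $\log\det(\Pi e^{g}|_{\mathcal H})$ and using $\Pi[f,\Pi][f',\Pi]=-\Pi f(1-\Pi)f'\Pi$, we find
\begin{equation}\label{eq:k4f}
\kappa_4(g)=\frac12\iint(g(x)-g(y))^4|\Pi(x,y)|^2-6\Tr\big(\Pi[g,\Pi]^4\big).
\end{equation}
Both terms are cyclic integrals involving only increments of $g$. Take expectations by Wick's formula, fix one point at $0$ by rotation invariance, and write the others as $z/\sqrt N$. Then $N\sigma$ converges to $dA=d^2z/\pi$, and $\Pi/N$ to $\Pi_\infty(z,w)=e^{z\bar w-|z|^2/2-|w|^2/2}$. By \eqref{eq:add} and the Mehler--Heine formula,
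\[
N^{s-1}\E\big(g_0(z/\sqrt N)-g_0(w/\sqrt N)\big)^2\to\int_\C|\epsilon_p(z)-\epsilon_p(w)|^2\frac{dA(p)}{|p|^{2s}},\qquad\epsilon_p(z):=e^{i(\bar pz+p\bar z)},
\]
and the left side is $O(|z-w|^{2s-2})$. By dominated convergence, the limit in \eqref{eq:k4} is the integral against $|pq|^{-2s}dA(p)dA(q)$ of the corresponding expression for two plane waves.

Put $a=|p|^2$, $b=|q|^2$ and $u_j=e^{-a-b}(ab)^j/j!^2$. The Weyl relations give
\[
R_{p,q}:=\Pi_\infty\epsilon_p(1-\Pi_\infty)\epsilon_q\Pi_\infty=(1-e^{\bar pq})\Pi_\infty\epsilon_{p+q}\Pi_\infty.
\]
The three Wick pairings $R_{p,-p}R_{q,-q}$, $R_{p,q}R_{-q,-p}$ and $R_{p,q}R_{-p,-q}$ are therefore $\Pi_\infty$ times
\[
(1-e^{-a})(1-e^{-b}),\qquad|1-e^{\bar pq}|^2e^{-|p+q|^2},\qquad(1-e^{\bar pq})^2e^{-|p+q|^2}.
\]
Their angular averages are $T_1=(1-e^{-a})(1-e^{-b})$, $T_2=\sum_{j\ge1}u_j$ and $T_3=2\sum_{j\ge1}u_{2j}$. So, after division by $3$, the second term of \eqref{eq:k4f} contributes $-2(T_1+T_2+T_3)$. The first contributes $\frac12\int|1-\epsilon_p|^2|1-\epsilon_q|^2e^{-|z|^2}dA$, whose angular average is $2(T_1+T_2)$. Integrating $-2T_3$ against $(ab)^{-s}da\,db$ gives \eqref{eq:k4}.

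Finally, $1-e^{-a}\ge a/(1+a)$ and $\Gamma(2j+1-s)\le\Gamma(2j)$ show that $\Lambda_s\ge2-\pi^2/6>0$.
\end{proof}

\section{Proofs of the main results: the upper tail}

\subsection*{Step 1: A Moser--Trudinger inequality for perturbed ensembles}

View $X$ as the Riemann sphere and normalize $dd^c$ by $dd^c\log(1+|z|^2)=\sigma$, so that $dd^cu=-(\Delta u)\sigma$. Let $\sigma_i$ be the pull-back of the form $\sigma$ from the $i$th factor of $X^N$.

\begin{prop}\label{prop:mt}
Let $U\in C(X^N)$ be invariant under permutations and under simultaneous rotations of the points. Suppose that $dd^cU+a\sum_i\sigma_i\ge0$, where $b:=N+1-a>0$. Then the probability measure $\P^U$ proportional to $e^{-U}\P$ satisfies
\[
\E^Ue^{Y(f)}\le\exp\Big(\frac N{2b}D(f)\Big),\qquad f\in C(X)\cap H^1(X).
\]
\end{prop}

\begin{proof}
Put
\[
\mathcal L(u):=-\frac1{Nb}\log\E^Ue^{-b\sum u(x_i)},\qquad\mathcal E(u):=\int u\,d\sigma-\frac12D(u).
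\]
Taking $f=-bu$, it suffices to prove $\mathcal L(u)\ge\mathcal E(u)$ for smooth $u$.

Assume first that $\sigma+dd^cu>0$. By Chen's theorem \cite{chen} there is a weak geodesic from $u_0=0$ to $u_1=u$. This is a $C^1$ function $u_t(x)$ on $[0,1]\times X$ such that $u_{\operatorname{Re}\tau}(x)$ is $\sigma$-plurisubharmonic in $(\tau,x)$ and $\mathcal E(u_t)$ is affine in $t$. The function $\psi:=U+b\sum u_{\operatorname{Re}\tau}(x_i)$ then satisfies $dd^c\psi+(N+1)\sum\sigma_i\ge0$ jointly in $(\tau,\bx_N)$. Thus $e^{-\psi}$ times the Fubini--Study metric is a semi-positively curved metric on the pull-back of $L:=\mathcal O(N+1)^{\boxtimes N}$.

For smooth metrics of this kind, Berndtsson's theorem \cite[Thm 1.2]{bern} says that the bundle with fibre $H^0(X^N,K_{X^N}\otimes L)$ over the $\tau$-strip has semi-positive curvature in its $L^2$-metric. The fibre consists of the polynomials of degree at most $N-1$ in each variable. Permutations act unitarily, so the antisymmetric polynomials form a holomorphic orthogonal direct summand, which is again semi-positive. This summand is the line spanned by $\Psi=\prod_{i<j}(z_i-z_j)$. Hence $-\log\|\Psi\|_\tau^2$ is subharmonic, which means that $\mathcal L(u_t)$ is convex. The same holds for our continuous $\psi$: averaging over small rotations of each factor and small translations of $\tau$ gives smooth symmetric approximations with the same positivity.

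The one-point marginal of $\P^U$ is $\sigma$. Therefore
\[
\mathcal L(u)\ge\frac d{dt}\Big|_{t=0}\mathcal L(u_t)=\int\dot u_0\,d\sigma\ge\lim_{t\to0}\frac{\mathcal E(u_t)}t=\mathcal E(u).
\]
Approximating $u$ by $(1-\varepsilon)e^{-\varepsilon\Delta}u$ extends this to all continuous $\sigma$-subharmonic $u$. For a general smooth $u$, let $\tilde u$ be its largest $\sigma$-subharmonic minorant. It is continuous, and $\sigma+dd^c\tilde u$ is supported on $\{\tilde u=u\}$. By concavity,
\[
\mathcal E(u)\le\mathcal E(\tilde u)+\int(u-\tilde u)(\sigma+dd^c\tilde u)=\mathcal E(\tilde u)\le\mathcal L(\tilde u)\le\mathcal L(u).\qedhere
\]
\end{proof}

\subsection*{Step 2: The tilted ensemble is sub-Gaussian}

Write $Z:=(Y_1,Y_2,Y_3)$ and $W=2^{-s}|Z|^2+W^\perp$. In this step and the next, $W_K$ is either $W$ or $W^\perp$. Fix $\theta_0>0$ with $2\theta_0\max_k\lambda_kK_k<1$. For $W$ this means $\theta_0<\theta_*$, and for $W^\perp$ it means $\theta_0<3^{s-1}\theta_*$. Let $\P^\theta$ be the probability measure proportional to $e^{\theta W_K}\P$.

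\begin{lem}\label{lem:subg}
There is $C$ such that $\E^\theta e^{Y(f)}\le Ce^{CD(f)}$ for all $N$, all $\theta\in[0,\theta_0]$ and all $f\in C(X)\cap H^1(X)$.
\end{lem}

\begin{proof}
In coordinates, $-G=\log|z-w|^2-\log(1+|z|^2)-\log(1+|w|^2)+1$, so $dd^c(-G)+\sigma_1+\sigma_2\ge0$ on $X^2$. The kernel of $\Delta^{-1}e^{-t\Delta}$ has the same property, since it is an average of $G(Rx,y)$ over rotations $R$. For $M>0$ let $k(x,y)$ be the continuous kernel of
\[
\Delta^{-1}(\Delta+M)^{1-s}=\frac1{\Gamma(s-1)}\int_0^\infty t^{s-2}e^{-Mt}\Delta^{-1}e^{-t\Delta}\,dt.
\]
Then $dd^c(-k)+M^{1-s}(\sigma_1+\sigma_2)\ge0$. Proposition \ref{prop:mt} thus applies to $U:=-\theta\sum_{i,j}k(x_i,x_j)$ with $a=2\theta M^{1-s}(N-1)$. For large $M$ it gives
\begin{equation}\label{eq:mtU}
\E^Ue^{Y(f)}\le e^{\beta D(f)/2},\qquad\beta:=(1-2\theta_0M^{1-s})^{-1}.
\end{equation}
Fix $M$ and $p>1$ such that $2p\beta\theta_0\max\lambda_kK_k<1$.

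The density of $\P^\theta$ with respect to $\P^U$ is $e^{\theta Q}/\E^Ue^{\theta Q}$, where
\[
Q=\sum_kq_kY_k^2,\qquad q_k=K_k-\lambda_k^{-1}(\lambda_k+M)^{1-s}.
\]
We have $q_k\le K_k$ and $|q_k|\lesssim\lambda_k^{-s-1}$, so that $\sum\lambda_k|q_k|<\infty$. Since $\E^UY_k^2\le\beta\lambda_k$, Jensen's inequality gives $\E^Ue^{\theta Q}\ge c$. Applying \eqref{eq:mtU} to the partial sums of $\sum(2p\theta q_k^+)^{1/2}\xi_ke_k$ and averaging over $\xi$ gives
\[
\E^Ue^{p\theta Q}\le\prod_k(1-2p\beta\theta\lambda_kq_k^+)^{-1/2}\le C.
\]
So the density is bounded in $L^p(\P^U)$. The lemma follows from \eqref{eq:mtU} and H\"older's inequality.
\end{proof}

\subsection*{Step 3: The tilted mean}

\begin{prop}\label{prop:mean}
Uniformly for $\theta\in]0,\theta_0]$ we have $\E^\theta W_K-\E W_K\lesssim\theta V_N$. If $s\le3/2$, then $\E^\theta W_K-\E W_K\sim\theta V_N$, again uniformly.
\end{prop}

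\begin{proof}
We may assume that $N$ is large, since for fixed $N$ the function $W_K$ is bounded and $V_N>0$. Let $\bx_N$ have law $\P^\theta$, let $g_0$ be independent of it, and put
\[
h:=\sum_kK_kY_ke_k,\qquad g:=\sqrt{2\theta}\,g_0+2\theta h,\qquad\delta:=[g].
\]
We keep the notation $\E^\theta$ for the joint expectation. By the Cameron--Martin formula, the law of $(\bx_N,g)$ has density proportional to $e^{Y(g)}$ with respect to the product of $\P$ and the law of $\sqrt{2\theta}g_0$. Hence, given $g$, the configuration has law $\P_g$.

Choose $\alpha$ slightly smaller than $\min\{s-1,1/2\}$ and put $\rho:=N^{-\alpha/2}$, so that $N\rho^5=o(V_N)$. The increment $h(x)-h(y)$ equals $Y(f)$ for a function $f$ with $D(f)\le\sum\lambda_k^{1-2s}(e_k(x)-e_k(y))^2$. Lemma \ref{lem:subg}, \eqref{eq:add} and Kolmogorov's criterion thus bound all moments of $\|h\|_{C^{0,2\alpha}}$. Together with \eqref{eq:kolm} this shows that, in every $L^p$,
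\begin{equation}\label{eq:osc}
[g_0]=O(\rho),\qquad[h]=O(\rho^2),\qquad\delta=O(\sqrt\theta\rho).
\end{equation}
In particular, the event $\{\delta>c_0\}$ has probability $O(\theta^pN^{-p})$ for every $p$. All quantities below are bounded by a polynomial in $N$ and $\delta$, so this event may be ignored.

Computing $\E^\theta Y(g)$ by conditioning first on $\bx_N$ and then on $g$, we get from \eqref{eq:taylor}
\[
2\theta\,\E^\theta W_K=\E^\theta\big(\kappa_2(g)+\tfrac12\kappa_3(g)+\tfrac16\kappa_4(g)\big)+O(\theta^2N\rho^5).
\]
Expand the cumulants multilinearly. The terms which are odd in $g_0$ have mean zero. So has $\kappa_3(g_0,g_0,h)$, because $f\mapsto\E\kappa_3(g_0,g_0,f)$ is a rotation invariant bounded functional on $C(X)$ which vanishes on constants. By \eqref{eq:cum} and \eqref{eq:osc}, the other terms of order three or four which contain $h$ contribute $O(\theta^3N\rho^6)$. Since $\E\kappa_2(g_0)=\E W_K$, comparison with \eqref{eq:var} gives
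\begin{equation}\label{eq:tilted}
\frac{\E^\theta W_K-\E W_K}\theta=\Var W_K+2\sum_kK_k^2S_k\big(\E^\theta Y_k^2-S_k\big)+o(V_N).
\end{equation}
By Lemma \ref{lem:subg}, $\E^\theta Y_k^2\lesssim\lambda_k$, so the $k$th term of the sum is $O(\lambda_k^{2-2s})$. This settles the case $s>3/2$.

Let $s\le3/2$. Then $\Var W_K\sim V_N$, because $|Z|^2$ has bounded variance, and we must show that the sum is $o(V_N)$. Given $\varepsilon>0$, the terms with $\lambda_k\le N^\varepsilon$ contribute $O(\varepsilon V_N)$. For the others put $A_k:=K_k^2S_k1_{\lambda_k>N^\varepsilon}$, and note that $\sum A_kS_k\lesssim V_N$ and $K_kS_k\le N^{-\varepsilon(s-1)}$. By \eqref{eq:resp} and duality,
\[
\E_gY_k^2=(1+O(\delta))S_k+(S_k\hat g_k+r_k)^2,\qquad\sum_kr_k^2/S_k\lesssim N\delta^4.
\]
Moreover, $\E^\theta\hat g_k^2=2\theta K_k+4\theta^2K_k^2\E^\theta Y_k^2\lesssim K_k$. Hence
\[
\sum_kA_k|\E^\theta Y_k^2-S_k|\lesssim\big(\rho+N^{-\varepsilon(s-1)}\big)V_N+N^{-2\varepsilon(s-1)}N\rho^4.
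\]
This is $o(V_N)$ if $\alpha$ is chosen larger than $(1-\varepsilon)(s-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mgf} and Theorem \ref{thm:tail}(a)}

Integrating Proposition \ref{prop:mean} in $\theta$ gives, uniformly on $]0,\theta_0]$,
\begin{equation}\label{eq:mgf}
\log\E e^{\theta(W_K-\E W_K)}\ \begin{cases}\lesssim\theta^2V_N,&s>1,\\ \sim\theta^2V_N/2,&s\le3/2.\end{cases}
\end{equation}
Theorem \ref{thm:tail}(a) follows by Chernoff's inequality. If $s\le3/2$, take $\theta=u/\sqrt{V_N}$. Every limit point of the laws of $(W-m_N)/\sqrt{V_N}$ then has moment generating function $e^{u^2/2}$ for $u>0$, and so is standard normal.

If $s>3/2$, recall that finitely many $Y_k$ converge jointly to the variables $\lambda_k^{1/2}\xi_k$, by \cite{rv} or by \eqref{eq:cum}. By \eqref{eq:var}, the variance of the remaining part of $W_K$ is uniformly small. So $W_K-\E W_K$ converges in law to $\sum\lambda_kK_k(\xi_k^2-1)$. By \eqref{eq:mgf}, the exponential moments of order $\theta\in[0,\theta_0[$ converge as well. With Lemma \ref{lem:var}, this proves Theorem \ref{thm:mgf}.\qed

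\subsection{Separating the first eigenspace}

Let $Z'$ be a random vector in $\R^3$, independent of $\bx_N$, with density $\phi(z)$ proportional to $e^{-|z|^2/4}$. Put $W':=W^\perp+2^{-s}|Z'|^2$, and note that
\begin{equation}\label{eq:gamma}
F(u):=\P(2^{-s}|Z'|^2\ge u)\sim2\sqrt{\theta_*u/\pi}\,e^{-\theta_*u},\qquad u\to\infty.
\end{equation}

\begin{prop}\label{prop:mob}
For $m_N\le y\le N^2$ and $\eta:=Cy^{3/2}/N$,
\[
\P(W\ge y)\le e^\eta\,\P(W'\ge y-\eta)+Ce^{-2\theta_*y}.
\]
The same inequality holds with $W$ and $W'$ interchanged.
\end{prop}

\begin{proof}
For $a\in\R^3$ let $f_a:=\sum_{k\le3}a_ke_k$. The vector field $v_a:=\nabla f_a/(2N)$ is conformal, with $\dv v_a=-f_a/N$. Let $T_a$ be its time one flow, acting on all the points. The pair $(\bx_N,a)$, where $a:=Z'-Z$, has law $\mu:=\phi(Z+a)\,d\P\,da$. We show that the involution $\iota(\bx_N,a):=(T_a\bx_N,-a)$ nearly preserves $\mu$ and nearly interchanges $W$ and $W'$.

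Let $\Omega:=\{W\le My,\ W'\le My\}$. As $V_N\lesssim m_N$, Theorem \ref{thm:tail}(a) and \eqref{eq:gamma} give $\mu(\Omega^c)\lesssim e^{-2\theta_*y}$ for a large constant $M$. On $\Omega$ we have $|a|^2\lesssim y$. Along the flow,
\[
\frac d{dt}Y(f)=\int f_af\,d\sigma+Y(v_af),\qquad\frac d{dt}W_K=2\langle f_a,KY\rangle+\langle Y,(v_aK+Kv_a^*)Y\rangle,
\]
where $K$ is the operator with eigenvalues $K_k$ and $v_a^*=-v_a-\dv v_a$. Now $K$ is a pseudodifferential operator of order $-2s$, and hence so is $v_aK+Kv_a^*=[v_a,K]-K\dv v_a$. The last term above is therefore $O(|a|W/N)$. (The integrated identity is justified by approximating $Y$ in $H^{-s}$ by smooth measures.) By Gr\"onwall's lemma, $W\lesssim y$ for $t\in[0,1]$. Since $y\gtrsim1$, it follows that on $\Omega$
\[
Z\circ T_{ta}=Z+ta+O(y/N),\qquad W^\perp\circ T_a=W^\perp+O(y^{3/2}/N).
\]
Thus $|W\circ\iota-W'|\le\eta$ and $|W'\circ\iota-W|\le\eta$.

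Under a conformal flow, the derivative of $\log|x_i-x_j|^2$ is the mean of the divergences at $x_i$ and $x_j$. Hence the density $\rho_a$ of $T_a^*\P$ with respect to $\P$ satisfies
\[
\log\rho_a=-\frac{N+1}{2N}\int_0^1a\cdot(Z\circ T_{ta})\,dt=\frac{|Z|^2-|Z+a|^2}4+O(y^{3/2}/N).
\]
So $d(\iota^*\mu)/d\mu=\rho_a\,\phi(Z\circ T_a-a)/\phi(Z+a)\ge e^{-\eta}$ on $\Omega$, which gives both inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}(b)--(d)}

(b) The claimed rate is $\sup_{0<\theta<\theta_*}(\theta t-\theta^2V_N/2)$, so the upper bound on $p_N(t)$ follows from \eqref{eq:mgf} and Chernoff's inequality. (If $s>3/2$, then $V_N=o(t)$ and the first line of \eqref{eq:mgf} suffices.)

For the lower bound we may assume that $t/V_N$ has a limit in $[0,\infty]$. If $s\le3/2$, the usual change of measure in the G\"artner--Ellis theorem turns \eqref{eq:mgf} into
\begin{equation}\label{eq:ge}
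\log\P(W_K-\E W_K\ge u)\sim-\frac{u^2}{2V_N}\qquad\text{if }\frac u{\sqrt{V_N}}\to\infty,\quad\limsup\frac u{V_N}<\theta_0.
\end{equation}
This settles the case $\lim t/V_N<\theta_*$, which only occurs for $s\le3/2$.

Otherwise $(m_N+t)^{3/2}/N=o(t)$, because $m_N^{3/2}/N=o(V_N)$ and $t=o(N^2)$. By Proposition \ref{prop:mob} we may then replace $W$ by $W'$. By independence,
\[
\P\big(W'\ge m_N+t+o(t)\big)\ge\P(W^\perp-\E W^\perp\ge u)\,F\big(t-u+o(t)\big).
\]
If $s\le3/2$, take $u=\theta_*V_N$ and apply \eqref{eq:ge} to $W^\perp$, for which $\theta_0>\theta_*$ is allowed. If $s>3/2$, take $u=-C$ and apply Chebyshev's inequality. In both cases \eqref{eq:gamma} gives the result.

(c) The empirical measure satisfies a large deviation principle with speed $N^2$ and rate function $\frac12\|\mu\|_{-1}^2$ \cite{b14,ha}, and $\mu\mapsto\|\mu\|^2_{-s}$ is weakly continuous. So we only need to check that the infimum is unchanged when the constraint is made strict. A measure $\mu$ of finite energy is not a point mass. It is thus the midpoint of two distinct probability measures $(1\pm\varepsilon f)\mu$, with $f$ bounded. One of them has strictly larger norm $\|\cdot\|_{-s}$, and their energies converge to that of $\mu$ as $\varepsilon\to0$. For the last assertion, $\frac12\|\mu\|_{-1}^2\ge\theta_*\|\mu\|_{-s}^2$, with equality for $\mu=(1+u\cdot x)\sigma$, where $u\in\R^3$ and $|u|\le1$.

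(d) Now $\eta\to0$ in Proposition \ref{prop:mob}, so it suffices to treat $\P(W'\ge m_N+t)=\E F(t-B)$, where $B:=W^\perp-m_N$. The ratio $F(t-b)/F(t)$ tends to $e^{\theta_*b}$, locally uniformly in $b$, and is $O((1+|b|)^{1/2}e^{\theta_*b})$. Applying \eqref{eq:mgf} to $W^\perp$ with $\theta_0>\theta_*$, we get $\E F(t-B)\sim F(t)\lim\E e^{\theta_*B}$. Since $\theta_*(m_N-\E W^\perp)\to3/2$, the limit is $e^{-3/2}\prod_{k\ge4}((1-\mu_k)e^{\mu_k})^{-1/2}$.\qed

\subsection{Proof of Theorem \ref{thm:main}(i) and (iii)}

Part (iii) follows from \eqref{eq:mean}, Chebyshev's inequality and Theorem \ref{thm:tail}(b), since $V_N=o(N^{2-s})$. For $s=2$ the product in $C_s$ telescopes:
\begin{align*}
\sum_{l=2}^L(2l+1)\log\frac{(l-1)(l+2)}{l(l+1)}&=\log\frac4{27}+4-4\log L+o(1),\\
\sum_{l=2}^L\frac{2(2l+1)}{l(l+1)}&=4\log L+4\gamma-5+o(1).
\end{align*}
Hence $C_2=\sqrt{27/\pi}\,e^{-1-2\gamma}$. By \eqref{eq:mean2}, part (i) is Theorem \ref{thm:tail}(d) with $t=(r-1)\log N-\gamma+o(1)$.\qed

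\section{Proofs of the main results: the lower tail}\label{sec:lower}

It remains to prove Theorem \ref{thm:main}(ii). Let $s=2$, $r\in]0,1[$ and
\[
w:=r\log N,\qquad\nu:=e^{1-\gamma}N^{1-r}.
\]
We must show that $\log\P(W\le w)\sim-\nu/2$. Fix a small $\varepsilon>0$ and then a large $M$, and put $n:=M\nu$ and $W_>:=\sum_{\lambda_k>n}\lambda_k^{-2}Y_k^2$. From \eqref{eq:mean2}, \eqref{eq:var} and $\sum_{\lambda_k\le n}\lambda_k^{-2}S_k=\log n+2\gamma-1+o(1)$ we get
\begin{equation}\label{eq:high}
\E W_>=w-\log M+o(1),\qquad\Var W_>\to0.
\end{equation}

\subsection{Upper bound for the probability}

For real $g$ and $T:=\Pi e^{ig}|_{\mathcal H}$ we have $|\det T|^2\le\exp(\Tr T^*T-N)$. In other words,
\begin{equation}\label{eq:char}
|\E e^{iY(g)}|\le e^{-\Phi(g)},\qquad\Phi(g):=\iint\sin^2\Big(\frac{g(x)-g(y)}2\Big)|\Pi(x,y)|^2\le\frac12\|g\|_*^2.
\end{equation}
For a bounded interval $I$ let $Q_I:=\sum_{\lambda_k\in I}\lambda_k^{-2}Y_k^2$. Averaging \eqref{eq:char} gives, for $t>0$,
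\begin{equation}\label{eq:HS}
\E e^{-tQ_I}\le\E e^{-\Phi(g)},\qquad g:=\sqrt{2t}\sum_{\lambda_k\in I}\lambda_k^{-1}\xi_ke_k.
\end{equation}

\emph{High frequencies.} Let $I=]m,2m]$ with $m\ge n$, so that $\E Q_I\lesssim1$ and $\E g(x)^2\lesssim t/m$. Since $\sin^2u\ge u^2-u^4/3$, we have $t\E Q_I-Ct^2/m\le\E\Phi\le t\E Q_I$. As a function of $\xi$, $\sqrt\Phi$ has Lipschitz constant at most $\sqrt{t/m}$. Put $b:=\E\sqrt\Phi$. The inequality $\Phi\ge2b\sqrt\Phi-b^2$ and Gaussian concentration give
\[
\E e^{-\Phi}\le e^{-b^2+2b^2t/m},\qquad\E\Phi-t/m\le b^2\le\E\Phi.
\]
Hence $\log\E e^{-t(Q_I-\E Q_I)}\lesssim(t^2+1)/m$, and so $\P(Q_I\le\E Q_I-u)\lesssim e^{-cmu^2}$. Summing over $m=2^jn$, with $u=\varepsilon2^{-j/4}/10$, yields
\begin{equation}\label{eq:highdev}
\P(W_>\le\E W_>-\varepsilon)\lesssim e^{-c\varepsilon^2M\nu},
\end{equation}
where $c$ is an absolute constant.

\emph{Frequencies of order $\nu$.} Now let $I=]\varepsilon\nu,n]$ and $t=\nu/2$. In \eqref{eq:HS} we may assume that $\sum_{\lambda_k\in I}\xi_k^2\le\nu\log N$, since this fails with probability at most $e^{-c\nu\log N}$. Then $D(g)\lesssim\nu\log N$. Partition $X$ into $\lfloor\nu\rfloor$ cells of equal area and diameter $O(\nu^{-1/2})$. Call a cell \emph{bad} if $|\nabla g|>\sqrt N/\log N$ somewhere in its $\nu^{-1/2}$-neighbourhood. By the local Sobolev inequality and Bernstein's inequality, the suprema of $|\nabla g|^2$ over these neighbourhoods have sum $O(\nu D(g))$. So there are $O(\nu^2\log^3N/N)=o(\nu)$ bad cells, and $e^{o(\nu)}$ possibilities for their union $B$.

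On the set of pairs with $x\notin B$ and $|x-y|^2\le\log N/N$ we have $(g(x)-g(y))^2\lesssim1/\log N$. Hence $\Phi(g)\ge q_B/2$, where $q_B$ is $1-C/\log N$ times the part of the integral $\|g\|_*^2$ taken over that set. For fixed $B$, regard $q_B\le q:=\|g\|_*^2$ as quadratic forms in $\xi$. Since $\E(g(x)-g(y))^2\lesssim\nu|x-y|^2$ and $\sigma(B)=o(1)$, we have $\Tr(q-q_B)=o(\nu)$. Therefore
\[
\E e^{-q_B/2}=\det(1+q_B)^{-1/2}\le e^{o(\nu)}\det(1+q)^{-1/2}=\exp\Big(-\frac\nu2\int_\varepsilon^M\log\Big(1+\frac1a\Big)da+o(\nu)\Big).
\]
Summing over $B$ and using Chernoff's inequality,
\[
\log\P(Q_I\le\log M+2\varepsilon)\le\frac\nu2\Big(\log M+2\varepsilon-\int_\varepsilon^M\log\Big(1+\frac1a\Big)da\Big)+o(\nu).
\]
The bracket tends to $-1$ as $M\to\infty$ and then $\varepsilon\to0$. By \eqref{eq:high}, the event $\{W\le w\}$ is contained in the union of this event and the one in \eqref{eq:highdev}. Hence $\log\P(W\le w)\le-\nu/2+o(\nu)$.

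\subsection{Lower bound for the probability}

We imitate the proof of Proposition \ref{prop:mob}, with the first eigenspace replaced by $\cV:=\operatorname{span}\{e_k:\lambda_k\le n\}$. From now on $c$ may depend on $r$. Give $\cV$ the Hilbert norm $|f|:=\|f\|_{-1}$. For $f\in\cV$ put
\[
v_f:=\frac{\nabla\Delta^{-1}f}N,\qquad|f|_\infty:=N\|v_f\|_\infty\ge|f|,\qquad T_fx:=\frac{x+v_f(x)}{|x+v_f(x)|}.
\]
By Bernstein's inequality, $\|v_f\|_{C^1}\lesssim\sqrt n\|v_f\|_\infty$. When the right side is small, $T_f$ is a diffeomorphism, and we let $\rho_f$ be the density of $T_f^*\P$ with respect to $\P$.

Let $\mathsf y:=\sum_{\lambda_k\le n}Y_ke_k$. With $\nu':=(1+\varepsilon)\nu$, let
\[
\mathsf z:=\sum_{\lambda_k\le n}\lambda_k(\lambda_k+\nu')^{-1/2}\xi_ke_k
\]
be independent of $\bx_N$. If $f$ is $\mathsf y$, $\mathsf z$ or a standard Gaussian vector of $\cV$, then each component of $\nabla\Delta^{-1}f(x)$ is sub-Gaussian with variance parameter at most $\dim\cV$. For $\mathsf y$ this is Proposition \ref{prop:mt} with $U=0$. The supremum over $x$ is comparable to the maximum over a net of $O(n)$ points, so in all three cases
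\begin{equation}\label{eq:sup}
\E|f|_\infty^2\lesssim n\log N.
\end{equation}

\begin{lem}\label{lem:dens}
Let $f=\mathsf z-\mathsf y$. With probability tending to one, $\log\rho_f=\frac12(|\mathsf y|^2-|\mathsf z|^2)+O(nN^{-c})$.
\end{lem}

\begin{proof}
First let $f$ be any element of $\cV$ with $\sqrt n\|v\|_\infty$ small, where $v=v_f$, and write $T=T_f$. With $b:=(1+|v|^2)^{1/2}$,
\[
|Tx-Ty|^2=\frac{|x-y+v(x)-v(y)|^2-(b(x)-b(y))^2}{b(x)b(y)}.
\]
Let $q(x,y)$ be $\log(|Tx-Ty|^2/|x-y|^2)$ minus its linear part in $v$. With $d=|x-y|$, the formula above gives
\[
|q|\lesssim\|v\|_\infty^2\min\{n,d^{-2}\},\qquad|\nabla q|\lesssim\|v\|_\infty^2\min\{n,d^{-2}\}(\sqrt n+d^{-1}).
\]
Including the Jacobian, we obtain
\[
\log\rho_f=A(f)+\sum_{i<j}q(x_i,x_j)+O(Nn\|v\|_\infty^2),
\]
where $A$ is a linear form on $\cV$ which is a bounded function of $\bx_N$.

Partition $X$ into cells of diameter $O(\ell)$ and area comparable to $\ell^2$, where $\ell:=(nN)^{-1/4}$. The number of points in a cell is a sum of independent Bernoulli variables \cite{hkpv}, with mean of order $(N/n)^{1/2}$. So outside an event $B$ of probability at most $e^{-N^c}$, all these numbers are within a factor $1\pm N^{-c}$ of their means. Off $B$, treating nearby and distant pairs of cells separately,
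\[
\Big|\sum_{i\ne j}q(x_i,x_j)-N^2\iint q\Big|\lesssim|f|_\infty^2\big(n\ell^2+(N^{-c}+\ell\sqrt n)\log N\big).
\]
The linear part removed from $q$ has integral zero, since $G$ has mean zero in each variable. Thus $\iint q=-\|T_*\sigma-\sigma\|_{-1}^2$. Along the path $T_{tf}$, $0\le t\le1$, the flux of $(T_{tf})_*\sigma$ is $v+O(\sqrt n\|v\|_\infty^2)$. Hence $\|N(T_*\sigma-\sigma)-f\|_{-1}\lesssim N\sqrt n\|v\|_\infty^2$. Altogether, uniformly in $f$,
\begin{equation}\label{eq:rho}
\log\rho_f=A(f)-\tfrac12|f|^2+O\Big(|f|_\infty^2\big(N^{-c}+n1_B+\sqrt n|f|_\infty/N\big)\Big).
\end{equation}

Expanding $\E(\rho_{tf}+\rho_{-tf})=2$ to second order at $t=0$ gives $\E A(f)^2=|f|^2+O(N^{-c}|f|_\infty^2)$. Differentiating $\E(\rho_{tf}\,Y(\Delta^{-1}f)\circ T_{tf})=0$ gives $\E(A(f)Y(\Delta^{-1}f))=-|f|^2$. Since also $\E Y(\Delta^{-1}f)^2\le|f|^2$, the form $A'(f):=A(f)+Y(\Delta^{-1}f)$ satisfies
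\[
\E A'(f)^2\lesssim N^{-c}|f|_\infty^2.
\]
Average this over a standard Gaussian $f$. By \eqref{eq:sup}, the dual norm of $A'$ has mean square $O(N^{-c}n\log N)$. Now insert $f=\mathsf z-\mathsf y$ in \eqref{eq:rho} and use \eqref{eq:sup} again. As $Y(\Delta^{-1}f)$ is the scalar product of $\mathsf y$ and $f$ in $\cV$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:move}
Let $f=\mathsf z-\mathsf y$. With probability tending to one, $\|Y\circ T_f-Y-f\|_{-2}\le N^{-c}$.
\end{lem}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(N^{-c})$ with probability tending to one. Put $v=v_f$ and $\eta:=N^{-1/2-r/4}$. By \eqref{eq:sup} we may assume that $\|v\|_\infty\le\sqrt n\log N/N=o(\eta)$. Let $\chi$ denote convolution with a smooth zonal probability density at scale $\eta$, supported in a cap of radius $\eta$. Its eigenvalues satisfy $|\chi_k|\le1$, $|1-\chi_k|\lesssim\eta^2\lambda_k$ and $\sum\chi_k^2\lesssim\eta^{-2}$. In particular, $\|f-\chi f\|_{-2}$ is negligible.

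Let $G_\eta$ be the kernel of $\chi\Delta^{-1}$. By the mean value property, $(G-G_\eta)(x,\cdot)$ is, up to an additive constant, supported in the cap of radius $\eta$ about $x$, with $L^2$-norm $O(\eta)$. Hence
\[
\|Y-\chi Y\|_{-2}^2\lesssim\eta^2\,\#\{(i,j):|x_i-x_j|\le3\eta\},
\]
and the same bound holds for $Y\circ T_f$. The right side has mean $O(N\eta^2)$, so it is negligible.

It remains to consider $\chi(Y\circ T_f-Y-f)$. Since $\sum_i(ve_k)(x_i)=\hat f_k+Y(ve_k)$, Taylor's formula for $G_\eta$ gives
\[
\Delta^{-1}\chi(Y\circ T_f-Y-f)=\sum_k\frac{\chi_k}{\lambda_k}Y(ve_k)e_k+O\Big(\|v\|_\infty^2\sum_i(\eta+|x_i-\cdot|)^{-2}\Big).
\]
The $L^2$-norm of the last sum has mean square $O(N^2\log^2N+N\eta^{-2})$, so the error term is negligible in $L^2$.

For the main term, fix $k$ and put $\varphi_j:=\nabla e_j\cdot\nabla e_k$. With sums running over $\lambda_j\le n$,
\[
NY(ve_k)=\sum_j\frac{\hat{\mathsf z}_j}{\lambda_j}Y(\varphi_j)-\sum_j\frac{Y_j}{\lambda_j}Y(\varphi_j),\qquad\beta_k:=\sum_j\frac{\|\varphi_j\|_*^2}{\lambda_j}\lesssim(n+\lambda_k)n\lambda_k.
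\]
Here we used that $\varphi_j$ is a polynomial of degree $O(\sqrt{n+\lambda_k})$ and that $\sum_j\lambda_j^{-1}|\nabla e_j|^2=\dim\cV$. The first sum in $NY(ve_k)$ has mean square at most $\beta_k$. The second has mean zero, because its mean is a rotation invariant linear function of $e_k$. Its variance is
\[
\sum_{j,j'}\frac1{\lambda_j\lambda_{j'}}\Big(\delta_{jj'}S_j\|\varphi_j\|_*^2+\langle e_j,\varphi_{j'}\rangle_*\langle e_{j'},\varphi_j\rangle_*+\kappa_4(e_j,\varphi_j,e_{j'},\varphi_{j'})\Big).
\]
By $S_j\le\lambda_j$ and Bessel's inequality, each of the first two terms contributes at most $\beta_k$. The third contributes $\E\kappa_4(g,\nabla g\cdot\nabla e_k,g',\nabla g'\cdot\nabla e_k)$, where $g,g'$ are independent copies of $\sum_j\lambda_j^{-1/2}\xi_je_j$. By \eqref{eq:cum} this is $O(\beta_k\E[g]^2)$, and $\E[g]^2\lesssim n\log N/N$ by \eqref{eq:sup}. Consequently
\[
\E\sum_k\frac{\chi_k^2}{\lambda_k^2}Y(ve_k)^2\lesssim\frac n{N^2}\sum_k\chi_k^2\Big(\frac n{\lambda_k}+1\Big)\lesssim\frac n{N^2}(n\log N+\eta^{-2})\lesssim N^{-c}.\qedhere
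\]
\end{proof}

We can now conclude. Let $\phi$ be the standard Gaussian density on $\cV$ and $\phi'$ the density of $\mathsf z$. On $X^N\times\cV$ consider the probability measures
\[
\mu:=\phi(\mathsf y+f)\,d\P\,df,\qquad\mu':=\phi'(\mathsf y+f)\,d\P\,df.
\]
The second is the law of $(\bx_N,\mathsf z-\mathsf y)$. Put $M':=M/(1+\varepsilon)$. In probability, $\|\mathsf z\|_{-2}^2\to\log(1+M')$, and hence
\[
\frac1{\nu'}\log\frac{\phi'}\phi(\mathsf z)=\frac1{2\nu'}\sum_{\lambda_k\le n}\log\Big(1+\frac{\nu'}{\lambda_k}\Big)-\frac12\|\mathsf z\|_{-2}^2\to\frac{M'}2\log\Big(1+\frac1{M'}\Big)<\frac12.
\]
Choose $M$ so large that $1+M'<M$. By \eqref{eq:high} and the two lemmas, there is a set $\Omega$ with $\mu'(\Omega)\to1$ on which $d\mu'/d\mu\le e^{\nu'/2}$, the map $T_f$ is a diffeomorphism, the conclusions of both lemmas hold, and
\[
W\circ T_f=\|\mathsf z\|_{-2}^2+W_>+o(1)\le w.
\]
On $\Omega$ the map $\iota(\bx_N,f):=(T_f\bx_N,-f)$ is injective. Lemma \ref{lem:move} gives $|\mathsf y\circ T_f-f-\mathsf y|\le\sqrt nN^{-c}$, and we may assume that $|\mathsf y|^2\le n\log N$. By Lemma \ref{lem:dens},
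\[
\frac{d(\iota^*\mu)}{d\mu}=\rho_f\,\frac{\phi(\mathsf y\circ T_f-f)}{\phi(\mathsf y+f)}=e^{o(\nu)}\quad\text{on }\Omega.
\]
Since the first marginal of $\mu$ is $\P$,
\[
\P(W\le w)\ge\mu(\iota\Omega)\ge e^{-o(\nu)}\mu(\Omega)\ge e^{-(1+\varepsilon)\nu/2-o(\nu)}.
\]
Letting $\varepsilon\to0$ completes the proof of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}
\bibitem{az} K. Alishahi, M. Zamani, \emph{The spherical ensemble and uniform distribution of points on the sphere}, Electron. J. Probab. 20 (2015).
\bibitem{b} R. J. Berman, \emph{The spherical ensemble and quasi-Monte-Carlo designs}, Constr. Approx. 59 (2024), 457--483. Statements are quoted from arXiv:1906.08533.
\bibitem{b12} R. J. Berman, \emph{Sharp asymptotics for Toeplitz determinants and convergence towards the Gaussian free field on Riemann surfaces}, Int. Math. Res. Not. (2012).
\bibitem{b14} R. J. Berman, \emph{Determinantal point processes and fermions on complex manifolds: large deviations and bosonization}, Comm. Math. Phys. 327 (2014), 1--47.
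\bibitem{b19} R. J. Berman, \emph{Sharp deviation inequalities for the 2D Coulomb gas and Quantum Hall states, I}, arXiv:1906.08529.
\bibitem{bern} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009), 531--560.
\bibitem{bcc} L. Brandolini, C. Choirat, L. Colzani, G. Gigante, R. Seri, G. Travaglini, \emph{Quadrature rules and distribution of points on manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 13 (2014), 889--923.
\bibitem{bssw} J. S. Brauchart, E. B. Saff, I. H. Sloan, R. S. Womersley, \emph{QMC designs: optimal order quasi Monte Carlo integration schemes on the sphere}, Math. Comp. 83 (2014), 2821--2851.
\bibitem{ch} D. Chafa\"i, \emph{An optimal Poincar\'e inequality for the complex Ginibre log-gas}, arXiv:2608.19358.
\bibitem{cgx} D. Chafa\"i, D. Garc\'ia-Zelada, Y. Y. Xu, \emph{Singular central limit theorems for the spherical ensemble and beyond}, arXiv:2606.00330.
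\bibitem{chen} X. X. Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000), 189--234.
\bibitem{ha} A. Hardy, \emph{A note on large deviations for 2D Coulomb gas with weakly confining potential}, Electron. Commun. Probab. 17 (2012).
\bibitem{hi} M. Hirao, \emph{QMC designs and determinantal point processes}, in: Monte Carlo and Quasi-Monte Carlo Methods 2016, Springer, 2018.
\bibitem{hkpv} J. B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, Amer. Math. Soc., 2009.
\bibitem{ja} B. Jancovici, \emph{Exact results for the two-dimensional one-component plasma}, Phys. Rev. Lett. 46 (1981), 386--388.
\bibitem{ls} T. Lebl\'e, S. Serfaty, \emph{Fluctuations of two dimensional Coulomb gases}, Geom. Funct. Anal. 28 (2018), 443--508.
\bibitem{my} M. Michelen, O. Yakir, \emph{Fluctuations in the logarithmic energy for zeros of random polynomials on the sphere}, arXiv:2304.02898.
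\bibitem{rv} B. Rider, B. Vir\'ag, \emph{Complex determinantal processes and $H^1$ noise}, Electron. J. Probab. 12 (2007), 1238--1257.
\bibitem{tm} V. de la Torre, J. Marzo, \emph{QMC strength for some random configurations on the sphere}, arXiv:2302.01001.
\end{thebibliography}

\end{document}
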